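\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathscr{C}}\newcommand{\cD}{\mathscr{D}}
\newcommand{\cP}{\mathscr{P}}\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cM}{\mathscr{M}}\newcommand{\cN}{\mathscr{N}}
\newcommand{\cK}{\mathscr{K}}\newcommand{\cL}{\mathscr{L}}
\newcommand{\AH}{\mathscr{AH}}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\BrPic}{BrPic}

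\title[Generalized Asaeda-Haagerup categories]{The Brauer-Picard groups of the generalized Asaeda-Haagerup fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the computation of the Brauer-Picard group of the Asaeda-Haagerup fusion categories to an infinite family, in which the underlying group $\Z/4\Z$ is replaced by $\Z/n\Z$ for any multiple $n$ of $4$. The Brauer-Picard group of each member is the product of the Klein four-group with a cyclic group. For every $n$ there is a member for which the cyclic factor is trivial. It is trivial for all members of order $n$ if and only if $n+\sqrt{n^2+1}$ is a fundamental unit, which first fails at $n=268$. For $n\geq 8$ we also find the entire Brauer-Picard groupoid. The proofs use no computer calculations.
\end{abstract}

\maketitle

\section{Introduction}

A finite depth subfactor gives two fusion categories and a Morita equivalence between them. These belong to a finite groupoid, the Brauer-Picard groupoid \cite{ENO10}, which records all the fusion categories in the Morita equivalence class and all the invertible bimodule categories between them. The automorphism group of any one of its objects is the Brauer-Picard group.

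For the Asaeda-Haagerup subfactor, Grossman and Snyder \cite{GS16} proved that this group is $\Z/2\Z\times\Z/2\Z$. Their proof uses a computer enumeration of fusion modules, fusion bimodules and their products. They predicted that the Morita class contains more symmetric categories, with four invertible objects, and raised the prospect of replacing $\Z/4\Z$ by other groups. Grossman, Izumi and Snyder then constructed such a category $\AH_4$ and showed that the Morita class has exactly six members \cite{GIS18}. Later they realized the four-group explicitly by automorphisms of $\AH_4$ and constructed the corresponding graded extension \cite{GIS22}.

The groupoid has also been computed for the Haagerup subfactor \cite{GS12} and for subfactors of index $3+\sqrt5$ \cite{Gr}, among other individual examples. Recently Gannon, Schopieray and Yadav \cite{GSY} classified the module categories over the unitary Haagerup-Izumi categories of Q-system type for all cyclic groups of odd order. The present paper treats the family to which $\AH_4$ belongs. Throughout, $n$ is a positive multiple of $4$ and $G=\Z/n\Z$.

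\begin{definition}\label{def}
A \emph{generalized Asaeda-Haagerup category of order $n$} is a pseudo-unitary fusion category $\cC$ over $\C$ with the following properties.
\begin{enumerate}
\item[(A1)] The simple objects are $g$ and $g\rho$ for $g\in G$, with $g\rho=\rho g^{-1}$ and $\rho^2=1+2\sum_{g\in G}g\rho$.
\item[(A2)] The associator on the invertible objects is trivial.
\item[(A3)] The object $1+\rho$ admits a division algebra structure.
\item[(A4)] At least four elements of $\Out(\cC)$ fix every invertible object.
\end{enumerate}
\end{definition}

The category $\AH_4$ satisfies (A1)--(A3) with $n=4$ by its construction in \cite{GIS18}, and the automorphisms in (A4) are the translations of \cite{GIS22}. In general $\rho$ has dimension
\[
d=n+\sqrt{n^2+1},\qquad d^2=1+2nd .
\]
Let $\eps>1$ be the fundamental unit of $F=\Q(d)$ and write $d=\eps^J$. Let $\nu(n)$ be the number of divisors of $n$.

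\begin{theorem}\label{main}
Let $\cC$ be a generalized Asaeda-Haagerup category of order $n$.

(a) We have $\BrPic(\cC)=\Out(\cC)\cong\Z/2\Z\times\Z/2\Z\times\Z/r\Z$ for some $r\geq1$. If $J=1$ then $r=1$.

(b) If $n\geq8$, there are exactly $\nu(n)+8$ indecomposable module categories over $\cC$, and exactly $\nu(n)+2$ fusion categories in the Morita equivalence class of $\cC$.
\end{theorem}

Since $4+\sqrt{17}$ is a fundamental unit, part (a) contains the theorem of Grossman and Snyder. The condition $J=1$ holds for all but a sparse set of $n$, beginning with $268$ and $2072$. It cannot be dropped.

\begin{theorem}\label{examples}
For every multiple $n$ of $4$ there is a generalized Asaeda-Haagerup category of order $n$ whose Brauer-Picard group is $\Z/2\Z\times\Z/2\Z$, and there is one for which $r$ is divisible by $J$. Hence all the categories of order $n$ have the Klein four-group as their Brauer-Picard group if and only if $n+\sqrt{n^2+1}$ is a fundamental unit.
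\end{theorem}

Some questions are not settled here. When $J>1$ we do not determine all the values that $r$ can take. We do not decide whether (A4) follows from (A1)--(A3). The examples in Theorem \ref{examples} are pseudo-unitary, but we do not show that they are unitary, nor that the one of order $4$ is $\AH_4$.

Two ideas take the place of the computer search. The first is a form by hand of the multiplicative compatibility of \cite{GS16}. Every module category has just two $G$-orbits of simple objects, and tensoring it with a known module category leaves very few possibilities. The second is that an automorphism of $\cC$ has a twisted fusion ring, which resembles the fusion ring of a smaller member of the family. Its formal codegrees lie in $F$, and this produces a unit of $F$ smaller than $d$. Twisted fusion rings and their analogy with Shintani descent appear in work of Deshpande \cite{De}.

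The examples are obtained from the near-group categories of Radchenko and Wheeler \cite{RW} by de-equivariantization. That passage between near-group and Haagerup-type categories is due to Izumi \cite{Iz17}. It was applied to the cyclic examples of \cite{RW} by Schopieray, Wang and Yu \cite{SWY}.

The paper is organized as follows. Section 2 collects background. Section 3 describes the possible fusion modules, and Section 4 the automorphisms. In Section 5 we determine the Brauer-Picard groupoid and prove Theorem \ref{main}. In Section 6 we prove Theorem \ref{examples}.

\section{Background}

\subsection{Fusion categories}
Module categories are semisimple and indecomposable. Each of them is the category of modules over a division algebra \cite{Os03}, and we compute in the rigid $2$-category of division algebras in $\cC$ and their bimodules, as in \cite[\S2]{GS16}. We use sector notation. Thus $(\xi,\zeta)=\dim\Hom(\xi,\zeta)$, extended to an inner product on real Grothendieck groups, and $\kappa\bar\kappa$ is the internal end of $\kappa$. Dimensions are Frobenius-Perron dimensions, and they are multiplicative. For pseudo-unitary $\cC$ they come from spherical traces, and $\kappa\bar\kappa$ is a symmetric Frobenius algebra \cite{ENO05,Sch}.

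The group $\Aut(\cC)$ of classes of tensor autoequivalences is finite \cite{ENO05}, and $\Out(\cC)$ is its quotient by the conjugations $\Ad(g)$ by invertible objects. The group $\BrPic(\cC)$ acts on the set of module categories. The stabilizer of $\cC$ is $\Out(\cC)$, and the orbits correspond to the fusion categories in the Morita class, by passing to the dual category.

Suppose that $\cC$ has no nontrivial grading. Then a central object with underlying object $1$ is trivial. Also the identity functor has no nontrivial tensor automorphisms, so every subgroup of $\Aut(\cC)$ acts on $\cC$ in a canonical way.

A character $\psi$ of a fusion ring satisfies $\psi(\bar X)=\overline{\psi(X)}$. Its \emph{formal codegree} is $\sum_X|\psi(X)|^2$, summed over the simple objects.

\begin{theorem}[{\cite[Theorem 2.13]{Os15}}]\label{ostrik}
If $f$ is a formal codegree of a spherical fusion category $\cD$, then $\dim(\cD)/f$ is the dimension of a simple object of the center of $\cD$.
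\end{theorem}

\subsection{Units}
Write $F=\Q(\sqrt D)$ with $D$ squarefree. Then $D\equiv1\pmod 8$, so $D\geq17$ and $\eps>2$. Since $d$ has norm $-1$, so does $\eps$, and $J$ is odd. For odd $j\geq 1$ the number $v_j=\eps^j-\eps^{-j}$ is the trace of $\eps^j$. It is even, because $v_j^2+4$ is $D$ times a square. We have
\begin{equation}\label{growth}
v_J=2n,\qquad v_{j+2}>4v_j .
\end{equation}

\begin{lemma}\label{prime}
If $J>1$, there is a prime $\ell\mid n$ which divides no $v_j$ with $j<J$ odd.
\end{lemma}
\begin{proof}
For $J=3$ we have $v_3=v_1(v_1^2+3)$. The second factor is odd, larger than $3$ and not divisible by $9$, and we take a prime factor $\ell\neq3$ of it. For $J\geq5$, let $U_k$ be the Lucas sequence of $\eps$ and its conjugate, so that $U_{2j}=U_jv_j$ for odd $j$. By Carmichael's theorem \cite{Ca}, for $k\neq1,2,6,12$ the number $U_k$ has a prime factor dividing no earlier term. Take such a factor of $U_{2J}$. It divides $v_J$, and it is odd since it does not divide $v_1$.
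\end{proof}

\section{Fusion modules}

In Sections 3--5, $\cC$ is a generalized Asaeda-Haagerup category of order $n$. We write $\alpha$ for the element of order $2$ in $G$, and $\cK$ for the category of modules over the algebra in (A3). Groups are written multiplicatively when their elements are viewed as objects, but $2A$ always denotes the subgroup of squares in $A$, and $A[2]$ the $2$-torsion.

\subsection{The categories attached to subgroups}
Write $\cC=\cP\oplus\cQ$, where $\cP=\mathrm{Vec}_G$ and $\cQ$ is spanned by the $g\rho$. The simple objects of the center of $\cP$ form the group $\Gamma=G\times\widehat G$, which has its standard nondegenerate pairing. Since $H^2(G,\C^\times)=0$, the $\cP$-bimodule $\cQ$ is $\cP$ twisted by inversion. It therefore acts on $\Gamma$ by $-1$.

For $H\leq G$ let $A_H$ be the unique division algebra with underlying object $\bigoplus_{h\in H}h$, and put $\Lambda_H=H\times H^\perp\leq\Gamma$. Let $\cC_H=\cP_H\oplus\cQ_H$ be the category of $A_H$-bimodules in $\cC$. The category $\cP_H$ is pointed, with group
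\[
G_H=\Gamma/\Lambda_H\cong G/H\times\widehat H ,
\]
and the pairing identifies $\Lambda_H$ with the character group of $G_H$. Since inversion preserves $A_H$, the bimodule $\cQ_H$ is free of rank one over $\cP_H$, and it again acts on $\Gamma$ by $-1$. So $\cC_H$ has $n$ noninvertible simple objects. If $\rho$ now denotes any one of them, then they are the $g\rho=\rho g^{-1}$ with $g\in G_H$, and they have dimension $d$. Put $\Sigma=\sum_{g\in G_H}g$. We will show in Lemma \ref{rules} that
\begin{equation}\label{fusion}
\rho\bar\rho=\bar\rho\rho=1+2\Sigma\rho\quad\text{in every }\cC_H .
\end{equation}

If $\cM$ is a module category over $\cC$, the $A_H$-modules in $\cM$ form a module category $\cM_H$ over $\cC_H$, with the same dual category. The $G$-orbits of simple objects of $\cM$ correspond to the $G_H$-orbits for $\cM_H$. An orbit with stabilizer $H'$ becomes a torsor over $\Gamma/(\Lambda_H+\Lambda_{H'})$, whose character group is
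\begin{equation}\label{meet}
\Lambda_H\cap\Lambda_{H'}=(H\cap H')\times(H+H')^\perp .
\end{equation}
We denote the order of this group by $s(H,H')$. The orbit is free exactly when $H=H'$.

\subsection{Two orbits}
We write $[O]$ for the sum of the objects in an orbit $O$. A vector $w$ in the Grothendieck group is \emph{balanced} if $\Sigma w=0$. When \eqref{fusion} holds, $\rho$ acts isometrically on balanced vectors.

\begin{lemma}\label{orbits}
(a) Every $\cM_H$ has exactly two orbits $O_1,O_2$. For $m\in O_i$, let $a_i$ be the number of simple summands of $\rho m$ which lie in $O_i$. The matrix of $\rho$ in the basis $[O_1],[O_2]$ has diagonal entries $a_1,a_2$, trace $2n$ and determinant $-1$. The numbers $a_i$ do not depend on $H$.

(b) Suppose that $\cC_H$ satisfies \eqref{fusion}. Let $m$ lie in the orbit $O$, and write $\rho m=v+v'$ with $v$ supported on $O$ and $v'$ on the other orbit. Then either $v$ is $G_H$-invariant, or $v'$ is $G_H$-invariant and $v=j[O]\pm m'$ for some $j\in\Z$ and $m'\in O$.
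\end{lemma}
\begin{proof}
(a) On invariant vectors $\rho$ is self-adjoint and satisfies $\rho^2=1+2n\rho$. In the basis of orbit sums it is an irreducible nonnegative integer matrix. So $d$ is a simple eigenvalue and all the others equal $-1/d$. The trace is rational, so there is exactly one other eigenvalue. The bimodule $A_H\rho A_H$ is a sum of $|H|$ simple objects. Applying it to a free module $A_Hm$ gives $A_H\rho A_Hm$, and comparing lengths in each orbit shows that $a_i$ is the same for $\cM$ and $\cM_H$.

(b) For $h\in G_H$ we have
\[
\|(1-h)v\|^2+\|(1-h)v'\|^2=\|\rho(1-h^{-1})m\|^2=\|(1-h^{-1})m\|^2\in\{0,2\}.
\]
Both terms on the left are even, so $h$ fixes $v$ or $v'$. A group is not a union of two proper subgroups, so one of $v,v'$ is invariant. Suppose that $v$ is not. Summing over $h$ gives $\sum(v_x-v_y)^2=|O|-1$, where $\{x,y\}$ runs over unordered pairs in $O$. If the largest coefficient of $v$ occurs $t$ times, this sum is at least $t(|O|-t)\geq|O|-1$. Equality forces the stated form.
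\end{proof}

\begin{lemma}\label{rules}
The orbits of $\cK$ have stabilizers $0$ and $2G$. Every $\cC_H$ satisfies \eqref{fusion}, and so has no nontrivial grading.
\end{lemma}
\begin{proof}
Take $\kappa\in\cK$ with $\kappa\bar\kappa=1+\rho$. Its orbit is free, $\rho\kappa=\kappa+v'$ with $v'$ in the other orbit, and $\|\rho\kappa\|^2=(\rho^2,1+\rho)=3$. By Lemma \ref{orbits}(b) for $\cC$, the vector $v'$ is invariant. So the other orbit has two elements.

In $\cC_H$ write $\rho\bar\rho=1+\mu_H\rho$, where $\mu_H\in\Z[G_H]$ has augmentation $2n$. Conjugation by $G_H$ fixes $\rho\bar\rho$, so $\mu_H$ is invariant under $2G_H$. It remains to show that $x(\mu_H)=0$ for each $x\in\Lambda_H$ of order $2$.

We claim that for given $x$ this condition does not depend on the choice of $H$ with $x\in\Lambda_H$. Let $x\in\Lambda_H\cap\Lambda_{H'}$. The $A_H$-$A_{H'}$ bimodules in $\cP$ form one orbit, as do those in $\cQ$, and each of the two orbits contains $x$ once. Let $u$ span the $x$-eigenspace in the first. Then $G_{H'}$ also acts on $u$ by $x$. For $\rho\in\cC_H$ and $\rho'\in\cC_{H'}$, the vectors $\rho u$ and $u\rho'$ are nonzero and lie in the $x$-eigenspace of the second orbit. So they are proportional, and hence so are
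\[
\rho^2u=\pm(u+x(\mu_H)\rho u)\quad\text{and}\quad u\rho'^2=\pm(u+x(\mu_{H'})u\rho').
\]
This proves the claim.

If $x\in\Lambda_0$ we are done by (A1). Otherwise take $H=2G$, for which $\Gamma[2]\subset\Lambda_H$. By \eqref{meet}, $x$ occurs exactly once in the Grothendieck group of $\cK_{H}$. On that line $\rho$ and $\bar\rho$ act by the same integer $t$, and $t^2=1+x(\mu_H)t$. Hence $t=\pm1$ and $x(\mu_H)=0$.
\end{proof}

\begin{lemma}\label{types}
Let $\cM$ be a module category over $\cC$. Either $\cM$ is the category of $A_H$-modules for a unique $H$, or its orbits can be labeled $O_+,O_-$, with stabilizers $H_+,H_-$, so that one of the following holds. Here $s=s(H_+,H_-)$ and $k$ is a positive integer.
\begin{align*}
&\text{Type I:} && a_+=1, && a_-=2n-1, && k=1,\ s=2.\\
&\text{Type II:} && a_+=n+1, && a_-=n-1, && k^2s=n.
\end{align*}
In both types, write $a_\pm=jn\pm1$. For each $m$ in the free orbit $O_\pm$ of $\cM_{H_\pm}$ there is a unique noninvertible simple object $\rho_m$ of $\cC_{H_\pm}$ such that
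\begin{equation}\label{shape}
\rho_mm=j[O_\pm]\pm m+k[O_\mp],\qquad m\bar m=1+(j\Sigma\pm1)\rho_m .
\end{equation}
Moreover $\rho_{gm}=g^2\rho_m$.
\end{lemma}
\begin{proof}
Assume $a_1\leq n$, let $H$ be the stabilizer of $O_1$, and apply Lemma \ref{orbits}(b) to $m\in O_1$ in $\cM_H$. This orbit is free.

Suppose that $v$ is invariant. Then $a_1\in\{0,n\}$, and $v'$ has trivial stabilizer, so $O_2$ is free as well. The matrix in Lemma \ref{orbits}(a) is then symmetric, so $a_1a_2+1$ is a square. This excludes $a_1=n$. If $a_1=0$, the internal end of an object in the orbit $O_1$ of $\cM$ is $A_H$. Conversely $H$ is recovered from the $A_H$-modules as the stabilizer of the orbit with $a_i=0$.

Otherwise $a_1\equiv\pm1\pmod n$, so $a_1\in\{1,n-1\}$. Now neither $a_i$ is divisible by $n$, so Lemma \ref{orbits}(b) gives \eqref{shape} for both orbits. The determinant condition reads $nk^2s=a_+a_-+1$, which gives the stated relations.
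\end{proof}

\section{Automorphisms}

\begin{lemma}\label{center}
The center of $\cC$ has no nontrivial invertible objects. Hence $\Ad$ embeds $G$ in $\Aut(\cC)$.
\end{lemma}
\begin{proof}
An invertible central object restricts to an element of $\Gamma$ which is fixed by the action of $\cQ$. That element lies in $\Gamma[2]\subset\Lambda_{2G}$, so the image of the object in $\cC_{2G}$ is $1$. But $\cC_{2G}$ has no nontrivial grading.
\end{proof}

An autoequivalence $\theta$ with $\theta(\rho)\cong\rho$ acts on the plane $V=\Hom(\rho,\rho^2)$. This action is well defined up to a scalar.

\begin{theorem}\label{descent}
Let $\theta\in\Aut(\cC)$ fix $\rho$ and have nonzero trace on $V$. Let $n_0$ be the order of the subgroup $G_0\leq G$ fixed by $\theta$. Then $v_j=kn_0/2$ for some odd $j\geq1$ and some $k\in\{1,2,3,4\}$. If $n_0=n$, then $\theta$ is isomorphic to the identity.
\end{theorem}
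\begin{proof}
Let $e$ be the order of $\theta$, and let $\cD$ be the equivariantization of $\cC$ by $\ang\theta$. It is pseudo-unitary, and its dimensions lie in $F$. Choose an equivariant structure $f_X\colon\theta X\to X$ on each $\theta$-fixed simple object $X$. The twisted fusion ring $R$ is the complex algebra with these objects as basis, in which the coefficient of $Z$ in $XY$ is the trace of $\theta$ on $\Hom(Z,XY)$. Taking traces of $\theta$ on multiplicity spaces gives a homomorphism from the Grothendieck ring of $\cD$ to $R$. It sends the $e$ simple objects lying over a fixed $X$ to multiples of $X$ by roots of unity, and it kills all the other simple objects.

The basis of $R$ consists of the $g$ and $g\rho$ with $g\in G_0$. We rescale it by roots of unity so that the $g$ multiply as in the cyclic group $G_0$ and
\[
\rho g=\varphi(g)g^{-1}\rho,\qquad \rho^2=1+\mu\rho,\qquad \mu=\sum_{g\in G_0}\mu_g\,g .
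\]
Here $\varphi$ is a character of $G_0$ and each $\mu_g$ is a sum of two roots of unity. By hypothesis $\mu\neq0$. The element $\rho$ is invertible in $R$, and $\rho^2$ commutes with $G_0$. Hence $g^2\mu=\varphi(g)\mu$ for all $g\in G_0$.

Choose a character $\chi$ of $G_0$ with $\chi(\mu)\neq0$. Then $\chi^2=\varphi$, and $\mu_g\chi(g)$ is constant on cosets of $2G_0$. As $\alpha\in G_0$, there are two such cosets. So $\chi(\mu)=\frac{n_0}{2}k'$, where $k'$ is a sum of four roots of unity. Let $y$ be a root of $y^2=1+\chi(\mu)y$ with $|y|\geq1$. It is an algebraic unit, and $\chi$ extends to a character $\psi$ of $R$ with $\psi(\rho)=y$.

The coefficient of $1$ in $\rho^2$ is $1$, so $\rho$ is fixed by the conjugate-linear involution of $R$ induced by duality. Hence $y$ is real, and the same argument applies to its Galois conjugates. The formal codegree of the character of $\cD$ obtained from $\psi$ is $en_0(1+y^2)$. By Theorem \ref{ostrik}, $y^2\in F$. Thus $y^2$ is a totally positive unit of $F$, so $|y|=\eps^j$ and
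\[
|k'|\,n_0/2=\eps^j-\eps^{-j}
\]
for some $j\geq1$. If $j$ were even, $k'$ would be a nonzero algebraic integer in $\Q\sqrt D$, and so $|k'|\geq\sqrt{17}>4$. Hence $j$ is odd, and $k=|k'|$ is an integer between $1$ and $4$.

If $n_0=n$ then $n/2\leq v_j\leq2n$, so $j=J$ by \eqref{growth}. Now $\theta$ fixes every simple object $X$, and $|\psi(X)|=\dim X$. Rescale the $f_X$ so that $\psi(X)=\dim X$. Then
\[
\dim X\dim Y=\sum_Z\mathrm{tr}\big(\theta\mid\Hom(Z,XY)\big)\dim Z .
\]
The operators here are diagonalizable, with eigenvalues of modulus one. So they are all equal to the identity, and $f$ is a tensor isomorphism from $\theta$ to the identity functor.
\end{proof}

Let $\Aut_0(\cC)$ and $\Out_0(\cC)$ be the subgroups which fix every invertible object. For $\theta\in\Aut_0(\cC)$ we can identify $\theta|_{\cP}$ with the identity functor, since $H^2(G,\C^\times)=0$. Then $\theta|_{\cQ}$ is a bimodule autoequivalence, so it is given by tensoring with some $x\in\Gamma$. Changing the identification changes $x$ by an arbitrary element of $2\widehat G$, and the inner automorphisms contribute $2G$. We obtain a homomorphism
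\[
t\colon\Out_0(\cC)\to\Gamma/2\Gamma .
\]
On $\cC_H$, the autoequivalence $\theta$ multiplies each noninvertible simple object by the image of $x$ in $G_H$.

\begin{theorem}\label{out}
(a) The map $t$ is an isomorphism, and $\Out_0(\cC)$ is central in $\Out(\cC)$.

(b) The group $\Out(\cC)/\Out_0(\cC)$ is cyclic, and it is trivial if $J=1$.
\end{theorem}
\begin{proof}
(a) Let $W\leq\Aut(\cC)$ be the subgroup fixing all simple objects. By Theorem \ref{descent}, its nontrivial elements have trace zero on $V$. So $W$ embeds in $\mathrm{PGL}(V)$ as a group of exponent at most $2$, and $|W|\leq4$. The inner automorphisms in $W$ are $1$ and $\Ad(\alpha)$, which are distinct by Lemma \ref{center}. The image of $W$ has index at most $|G/2G|=2$ in $\Out_0(\cC)$. By (A4) we conclude that $|\Out_0(\cC)|=4=|W|$. Thus the nontrivial elements of $W$ act on $V$ by multiples of the three Pauli matrices.

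An element of the kernel of $t$ is represented by some $\theta\in W$ with $x=0$. Such a $\theta$ is the identity on $\cP$ and on the bimodule $\cQ$. Its action on $V$ therefore commutes with that of $\Ad(\alpha)$, and not merely up to a scalar. Distinct Pauli matrices anticommute, so $\theta$ is inner. Hence $t$ is injective, and it is bijective by counting. Finally, $t$ is equivariant for conjugation by $\Aut(\cC)$, which acts on $\Gamma$ through $\Aut(G)$ and so acts trivially on $\Gamma/2\Gamma$.

(b) The quotient is a subgroup of $\Aut(G)=(\Z/n\Z)^\times$. Let $u\neq1$ lie in it. By (a) we can represent $u$ by some $\theta$ which fixes $\rho$. Since $W$ spans $\End(V)$, we can also arrange that $\theta$ has nonzero trace on $V$. Theorem \ref{descent} gives $v_j=kn_0/2<2n$, where $n_0=\gcd(u-1,n)$. So $j<J$, and in particular $J>1$. The odd prime $\ell$ of Lemma \ref{prime} does not divide $n_0$, so $u\not\equiv1\pmod\ell$. The quotient therefore embeds in $(\Z/\ell\Z)^\times$.
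\end{proof}

We call the elements of $\Aut_0(\cC)$ \emph{translations}. Twisting a module category by a translation preserves its type and its stabilizers $H_\pm$. By Theorem \ref{out}(a), such a twist can move the object $\rho_m$ in \eqref{shape} to any noninvertible simple object of $\cC_{H_\pm}$.

\section{The Brauer-Picard groupoid}

\subsection{Module categories of type I}

\begin{lemma}\label{eight}
There are exactly four module categories of type I with $H_+=0$, and exactly four with $H_+=\ang\alpha$. The group $\Out_0(\cC)$ permutes each of these two sets simply transitively.
\end{lemma}
\begin{proof}
If $H_+=0$ then $H_-=2G$, since $s=2$. For $H=2G$ and for $H=\ang\alpha$ we have $\Lambda_H\subset2\Gamma$, so $G_H/2G_H=\Gamma/2\Gamma$. The class of $\rho_m$ modulo $2G_H$ is an invariant of the module category, where we use the orbit $O_-$ in the first case and $O_+$ in the second. By Theorem \ref{out}(a), $\Out_0(\cC)$ acts freely on both sets.

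Let $\kappa,\lambda$ belong to two module categories of type I over $\cC_{H_+}$, with $\kappa\bar\kappa$ and $\lambda\bar\lambda$ both equal to $1+\rho$ as objects. Write $\rho\kappa=\kappa+m_0+m_1$. For $g\in G_{H_+}[2]$ we have $\|\bar\lambda g\kappa\|^2=2$. So $\bar\lambda g\kappa=u_g+u_g'$ with distinct simple summands, and different $g$ give disjoint summands. Both $\lambda u_g$ and $\lambda u_g'$ contain $g\kappa$, and their sum is $2g\kappa+m_0+m_1$. Up to relabeling there are two cases.
\begin{enumerate}
\item[(i)] $\lambda u_g=g\kappa$. Then $u_g$ is invertible, and $\lambda\bar\lambda\cong g\kappa\bar\kappa g^{-1}$ as algebras.
\item[(ii)] $\lambda u_g=g\kappa+m_0$ and $\lambda u'_g=g\kappa+m_1$. Then $\dim u_g=\dim u_g'$.
\end{enumerate}

Suppose first that $H_+=0$, and take $g=1$. Fix a pairing $\rho^2\to1$, and rescale $\rho$ so that both multiplications have this component. Each algebra is then determined by its remaining component, say $t$ and $t'$ in $\Hom(\rho^2,\rho)$. Define a bilinear form on this plane by $t'\circ t^\vee=B(t',t)\,\mathrm{id}_\rho$, where $t^\vee$ is the transpose of $t$. Rotation identifies $\End(\bar\lambda\kappa)$ with $\Hom(\kappa\bar\kappa,\lambda\bar\lambda)$ under convolution. The unit is $\mathrm{id}_1$, and the trace is proportional to the coefficient of $\mathrm{id}_1$. The element $p=\mathrm{id}_\rho$ has trace zero and satisfies
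\[
p*p=c\,\mathrm{id}_1+B(t',t)\,p,\qquad c\neq0 .
\]
So its two eigenvalues are nonzero, they sum to $B(t',t)$, and their sum weighted by $\dim u_1$ and $\dim u_1'$ is zero. Thus $B(t',t)=0$ exactly when $\dim u_1=\dim u_1'$. For $\lambda=\kappa$ these dimensions are $1$ and $d$, so $B(t,t)\neq0$. By (ii), non-isomorphic algebras have orthogonal components. Hence each object $1+g\rho$ carries at most two division algebra structures, and there are at most $2n$ in all.

A module category of type I with $H_+=0$ accounts for one $G$-conjugacy class of these algebras. Such a class has $n$ or $n/2$ elements, and the translates of $\cK$ give four classes. So there are exactly four classes, and each has $n/2$ elements. In particular $\Ad(\alpha)$ preserves the algebra $\kappa\bar\kappa$ up to isomorphism. The isomorphism is unique because $t\neq0$, so we can form the crossed product $(1+\alpha)\kappa\bar\kappa$. This is a connected separable algebra, and its module category has type I with $H_+=\ang\alpha$.

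Now let $H_+=\ang\alpha$, so that $G_{H_+}\cong\Z/\frac n2\Z\times\Z/2\Z$ has four elements $g$ with $g^2=1$. Each $g$ in case (ii) contributes $2$ to
\[
\|\bar\lambda(m_0-m_1)\|^2=\big((1+\rho)(m_0-m_1),\,m_0-m_1\big)\leq4 .
\]
So some $g$ is in case (i), and the two module categories are equivalent. A module category in the second set is therefore determined by the class of $\rho_m$, and there are exactly four.
\end{proof}

\subsection{Reductions using compatibility}

\begin{lemma}\label{orient}
If $\cM$ and $\cM'$ each have type I or II, then $\Lambda_{H_+}\cap\Lambda_{H'_-}$ has exponent at most $2$.
\end{lemma}
\begin{proof}
Work over $\cC_{H_+}$. If the claim fails, some $h\in G_{H_+}$ acts on the orbit $O'_-$ with order greater than $2$. Take $m'\in O_-'$. We have $a_-'\equiv-1$ modulo $|O_-'|\geq3$. So by Lemma \ref{orbits}(b) we can choose $\rho$ such that $\rho m'+m'$ is invariant. After translating $\cM$, there is $m\in O_+$ with $m\bar m=1+(j\Sigma+1)\rho$. The vector $w=m'-hm'$ is balanced, and $\rho w=h^{-1}m'-m'$. Hence
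\[
\|\bar mw\|^2=((1+\rho)w,w)=(h^{-1}m'-hm',\,m'-hm')=1 .
\]
So $\bar mw$ is plus or minus a simple object. But it has dimension zero.
\end{proof}

\begin{corollary}\label{stab}
Every module category of type I or II has $|H_+|\leq2$ and $H_-\supseteq2G$. There are exactly eight of type I.
\end{corollary}
\begin{proof}
Taking $\cM=\cK$ in Lemma \ref{orient} and using \eqref{meet} gives the claim about $H_-$. Since $s(\ang\alpha,2G)=4$, the module categories of type I with $H_+=\ang\alpha$ have $H_-=G$. Taking one of them as $\cM'$ gives the claim about $H_+$. Now apply Lemma \ref{eight}.
\end{proof}

\begin{lemma}\label{noII}
If $n\geq8$, there are no module categories of type II.
\end{lemma}
\begin{proof}
Suppose that $\cM$ has type II, and work over $\cC_{H_+}$. Fix $m\in O_+$, and choose $\rho$ such that $\rho m=[O_+]+pm+k[O_-]$ with $p\notin2G_{H_+}$. By Corollary \ref{stab} and translation, there is a module category $\cL$ of type I with the same $H_+$ and an object $\kappa\in\cL_{H_+}$ with $\kappa\bar\kappa=1+\rho$. Let $\cN=\cL^{op}\boxtimes_{\cC}\cM$, the category containing the objects $W_g=\bar\kappa gm$. We will show that multiplication by $\kappa$ is injective on the Grothendieck group of $\cN$, and then find a vector in its kernel.

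We have $(W_g,W_h)=1+\delta_{g,h}+\delta_{gh,p}$. So $W_g=W_{pg^{-1}}$ is a sum of two simple objects, there are $n/2$ distinct such sums, and any two share exactly one summand. Since $n/2\geq4$, they all share the same summand. Write $W_g=Z+R_g$.

For $x\in O_-$ we have $(\bar\kappa x,W_g)=k$. So $j_x=(\bar\kappa x,R_g)$ does not depend on $g$, and $(\bar\kappa x,Z)=k-j_x$. For $x,y\in O_-$ we have $\|\bar\kappa(x-y)\|^2\leq4<\frac n2+1$, so $j_x=j$ does not depend on $x$ either. Moreover $\|\bar\kappa[O_-]\|^2=s(1+a_-)=s^2k^2$. Therefore
\[
k^2\geq(k-j)^2+\tfrac n2j^2 .
\]
If $j\geq1$ this gives $2k\geq\frac n2+1$, which is impossible because $k^2$ divides $n$ and $n\geq8$ is a multiple of $4$. So $j=0$. Equality then holds above, and $\bar\kappa[O_-]=skZ$. It follows that $Z$ and the $R_g$ are all the simple objects of $\cN$. Their images $\kappa Z=[O_+]+k[O_-]$ and $\kappa R_g=gm+pg^{-1}m$ are linearly independent.

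Let $H'$ be the stabilizer of the minus orbit of $\cL$, and take $\kappa'$ in the minus orbit of $\cL_{H'}$. By \eqref{shape}, $\kappa'\bar\kappa'=1+(2\Sigma-1)\rho'$ for some $\rho'\in\cC_{H'}$. By Corollary \ref{stab}, the minus orbit $O'$ of $\cM_{H'}$ has $s(H',H_-)\geq n/2\geq4$ elements. By Lemma \ref{orbits}(b), $\rho'$ acts on the balanced vectors supported on $O'$ as $-P$, where $P$ is an involution of the set $O'$. Choose such a vector $w\neq0$ with $Pw=w$. Then $\|\bar\kappa'w\|^2=2\|w\|^2\neq0$.

It remains to see that $\kappa\bar\kappa'w=0$. Let $\xi$ be a simple $A_{H_+}$-$A_{H'}$ bimodule in $\cP$. Then $\xi\kappa'$ is supported on the minus orbit $\{m_0,m_1\}$ of $\cL_{H_+}$. So $(\kappa\bar\kappa',\xi)=0$, while
\[
(\kappa\bar\kappa',\rho\xi)=(m_0+m_1,\,\xi\kappa')=\dim\xi\,\dim\kappa'/\dim m_0
\]
is independent of $\xi$. Thus $\kappa\bar\kappa'$ is invariant under right multiplication by $G_{H'}$, and it kills balanced vectors.
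\end{proof}

\subsection{The groupoid}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $\cC$ is the only module category whose dual is equivalent to $\cC$.

Suppose that $\cM$ has type I or II and has dual $\cD\cong\cC$. Take $m\in O_+$ in $\cM_{H_+}$. The object $\bar mm$ has dimension $1+a_+d$, so its only invertible summand is $1$. Hence the invertible objects of $\cD$ act freely on the orbit of $m$. They preserve $O_+$ because $a_+\neq a_-$. So a generator $\beta$ of their group satisfies $m\beta=gm$ for some $g\in G_{H_+}$ of order $n$. Then $gm$ and $m$ have the same internal end, and $g^2\rho_m=\rho_m$. This contradicts $n\geq4$.

Suppose next that $\cC_H\cong\cC$. Then $\cC_H$ contains a division algebra $1+\rho$, so there is a module category of type I with $H_+=H$. By Corollary \ref{stab}, $|H|\leq2$. Since $G_{\ang\alpha}$ is not cyclic, $H=0$.

Hence $\BrPic(\cC)=\Out(\cC)$. This group acts on the four module categories of type I with $H_+=0$, and its central subgroup $\Out_0(\cC)$ acts simply transitively. So it is the direct product of $\Out_0(\cC)$ with the stabilizer of $\cK$. Part (a) now follows from Theorem \ref{out}.

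For $n\geq8$, Lemmas \ref{types} and \ref{noII} and Corollary \ref{stab} give $\nu(n)+8$ module categories. The group $\Out(\cC)$ fixes each of the $\nu(n)$ which come from subgroups, and it has two orbits on the rest. This proves (b).
\end{proof}

For $n=4$ the same count gives five fusion categories outside type II. The Asaeda-Haagerup class has six members \cite{GIS18}, so Lemma \ref{noII} does fail there.

\section{An infinite family of examples}

\subsection{The finite quantum dilogarithm}
Let $L=\Z\tau+\Z$ be an order of $F$ containing $(d-1)/2$. We write $\lambda_1$ for the coefficient of $\tau$ in $\lambda\in L$, and choose $\tau$ so that $d_1>0$. Let $\omega$ be the determinant form in the basis $(\tau,1)$. Let $M$ be the integer matrix with $M\binom\tau1=d\binom\tau1$, and put
\[
\gamma=M^2,\qquad K=L/(d^2-1)L=L/2nL .
\]

We recall what we need from \cite[\S\S1--2]{RW}. For a matrix $\beta\in\mathrm{SL}_2(\Z)$ with bottom row $(c,c')$, the function
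\[
\Phi_{\beta,m,l}(z;\tau)=\frac{(q^me^{2\pi iz};q)_\infty}{(\tilde q^{\,l}e^{2\pi iz/(c\tau+c')};\tilde q)_\infty},\qquad q=e^{2\pi i\tau},\quad\tilde q=e^{2\pi i\beta\tau},
\]
continues meromorphically to real $\tau$ with $c\tau+c'>0$. Its zeros and poles lie in $\Z\tau+\Z$. It satisfies
\begin{align}
\Phi_{\beta'\beta,m,l}(z;\tau)&=\Phi_{\beta',k,l}\big(\tfrac z{c\tau+c'};\beta\tau\big)\,\Phi_{\beta,m,k}(z;\tau),\label{cocycle}\\
\Phi_{\beta^\sharp,1-m,1-l}(z;-\tau)&=\Phi_{\beta,m,l}(z;\tau)^{-1},\label{mirror}\\
\Phi_{\beta,m,l}(z+w;\tau)&=\Phi_{\beta,m+i,l+i'}(z;\tau).\label{shift}
\end{align}
Here $k$ is any integer, $\beta^\sharp$ is the conjugate of $\beta$ by $\mathrm{diag}(-1,1)$, and $w\in i\tau+\Z$ satisfies $w/(c\tau+c')\in i'\beta\tau+\Z$.

The group $K$ carries a quadratic function $\ang{\cdot}$ with nondegenerate bicharacter
\[
\ang{g,h}=\ang g\ang h\ang{g+h}^{-1}=e^{-2\pi i\,\omega(dg,h)/2n}.
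\]
The finite quantum dilogarithm $E\colon K\to\C^\times$ is given by $E(0)=d$ and otherwise by
\[
E(\lambda)=\mu\,\Phi_{\gamma,\lambda_1,0}(z;\tau),\qquad z=\lambda/(d^{-2}-1),
\]
where $\mu$ is a root of unity depending on $\gamma$. By \cite[Theorem 2]{RW}, for $g\neq0$,
\begin{equation}\label{fourier}
E(g)E(-g)=\ang g^{-1},\qquad \frac1{2n}\sum_{x\in K}\frac{E(x)}{\ang{x,g}}=\frac\mu{E(g)},\qquad \frac1{2n}\sum_{x\in K}E(x)=\mu d .
\end{equation}
Put $I=(d+1)L/2nL$. Since $d+1$ has norm $2n$, the group $I$ has order $2n$ and is its own annihilator under $\ang{\cdot,\cdot}$.

\begin{lemma}\label{values}
(a) We have $\mu=1$, and $E(g)=\ang g=1$ for $0\neq g\in I$. For all $h\in K$,
\[
\sum_{g\in I}E(g+h)=2n\,\delta_{h\in I}+d-1 .
\]

(b) If $L$ is the maximal order, then $E(\eps^2\lambda)=E(\lambda)$.

(c) Let $\tau=(d-1)/2$ and $L=\Z[\tau]$. For $0<j<n$ we have $|E(2j\tau)|>1$ if and only if $j<n/2$.
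\end{lemma}
\begin{proof}
Put $\beta=\mathrm{diag}(-1,1)M$ and $\Psi_{m,l}(z)=\Phi_{\beta,m,l}(z;\tau)$. Then $\beta\tau=-\tau$ and $\gamma=\beta^\sharp\beta$. By \eqref{cocycle} and \eqref{mirror}, for any $k$,
\begin{equation}\label{half}
E(\lambda)=\mu\,\Psi_{\lambda_1,k}(z)\big/\Psi_{1-k,1}(z/d).
\end{equation}

(a) A nonzero element of $I$ is represented by $\lambda=w+w'$, with $w\in L$ and $w'=w/d$. Then $z\notin L$ and $z/d=z+w$. By \eqref{shift} the denominator in \eqref{half} is $\Psi_{1-k+w_1,1-w_1'}(z)$. For $k=1-w'_1$ this equals the numerator, so $E(\lambda)=\mu$. Summing the Fourier identities in \eqref{fourier} over $g\in I$ gives $d+(2n-1)\mu=\mu d+2n-1$, so $\mu=1$. The first identity now gives $\ang g=1$. Summing the Fourier identities over $g\in I$ with weights $\ang{h,g}$ gives the last claim.

(b) Let $\gamma_0$ be the matrix of $\eps^2$, and put $\lambda'=\lambda/\eps^2$. Apply \eqref{cocycle} to both sides of $\gamma\gamma_0=\gamma_0\gamma$ and use $z/d^2=z+\lambda$. This gives
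\[
\Phi_{\gamma,\lambda_1',0}(z/\eps^2)\,\Phi_{\gamma_0,\lambda_1,\lambda_1'}(z)=\Phi_{\gamma_0,0,0}(z+\lambda)\,\Phi_{\gamma,\lambda_1,0}(z).
\]
The factors involving $\gamma_0$ cancel by \eqref{shift}.

(c) Let $\zeta_2(s,y)=\sum_{a,b\geq0}(y+a+bd)^{-s}$. The double sine function $\mathcal S$ with periods $1$ and $d$ is defined for $0<y<d+1$ by $\log\mathcal S(y)=\zeta_2'(0,d+1-y)-\zeta_2'(0,y)$. It satisfies $\mathcal S(y)\mathcal S(d+1-y)=1$ and $\mathcal S(1)=\sqrt d$ \cite{KK}, and
\[
(\log\mathcal S)'''(y)=2\zeta_2(3,y)+2\zeta_2(3,d+1-y)>0 .
\]
In the present case $\beta$ has bottom row $(2,1)$, and the product formula of \cite[\S\S2.2--2.3]{RW} reads
\[
|\Psi_{m,l}(z)|=\prod_{i=0,1}\big|\mathcal S\big(1+z+(m+i)\tau+\lfloor\tfrac{m+i-l}2\rfloor\big)\big| .
\]
Take $\lambda=2j\tau$ and $x=j\tau/n=jd/(d+1)$. Then $z=x-jd$ and $z/d=-x$. With $k=0$, equation \eqref{half} gives
\[
\log|E(2j\tau)|=2f(x),\qquad f(x)=\log\mathcal S(1+x)+\log\mathcal S(1+\tau+x).
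\]
On $[0,\tau]$ we have $f(\tau-x)=-f(x)$ and $f'''>0$. So $f$ is concave on $[0,\tau/2]$, with $f(0)=\frac12\log d>0$ and $f(\tau/2)=0$. Hence $f$ is positive exactly on $[0,\tau/2)$.
\end{proof}

\subsection{The categories}
Radchenko and Wheeler \cite[Theorem 12]{RW} show that Izumi's formulas \cite[\S5]{Iz01}, applied to $E$, define endomorphisms of a Leavitt algebra; see also \cite{GRW}. These generate a fusion category $\cN$ with simple objects $\alpha_g$, for $g\in K$, and $\sigma$. We have $\alpha_g\alpha_h=\alpha_{g+h}$ and $\alpha_g\sigma=\sigma$. There are bases
\[
U_g\in\Hom(\sigma,\sigma\alpha_g),\qquad S_g\in\Hom(\alpha_g,\sigma^2),\qquad \{T_g\}_{g\in K}\subset\Hom(\sigma,\sigma^2),
\]
with $U_gU_h=U_{g+h}$ and $\alpha_g(U_h)=\ang{g,h}^{-1}U_h$. Put $\delta=-2n/d$. In Izumi's normalization, and with $\mu=1$, the remaining structure is
\begin{gather*}
\alpha_g(S_h)=S_{g+h},\quad\alpha_g(T_h)=\ang{g,h}T_h,\quad U_gS_h=\ang{g,h}S_h,\quad U_gT_h=T_{h-g},\\
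\sigma(S_g)U_g=\delta^{-1}\sum_h\ang{g,h}S_h+\delta^{-1/2}\sum_h\ang hT_{h-g}T_{-h},\\
\sigma(T_g)S_k=\frac{\ang g^{-1}}{2n}\sum_h\ang{h,g+k}T_hS_k,\\
\sigma(T_g)T_k=\frac{\ang{k,g}}{2n}\Big(\delta^{-1/2}\sum_h\ang{k,h}^{-1}S_h+\sum_h\ang hE(g+h)T_{h+k}T_{-h}\Big).
\end{gather*}
The function $E$ is an invariant of $\cN$. In particular, the automorphism of $K$ induced by any tensor autoequivalence preserves $E$ \cite[\S5.5]{RW}. Some Galois conjugate of $\cN$ is pseudo-unitary \cite[Theorem IV.3.6]{Th}. Galois conjugation affects neither (A1)--(A4) nor automorphism groups, so we apply it without further comment.

Comparing coefficients in $\sigma(U_g)\sigma(S_0)=\sigma(S_0)$ gives
\begin{equation}\label{sigmaU}
\sigma(U_g)S_{k+g}=S_k,\qquad\sigma(U_g)T_k=\ang{k+g}\ang k^{-1}T_{k+g}U_g .
\end{equation}
It follows, as in \cite{Iz01}, that $\alpha_g$ has a half-braiding given by $\ang{g,h}$ on $\alpha_h$ and by $\ang gU_g$ on $\sigma$. This lifts $\mathrm{Vec}_K$ to the center of $\cN$, with quadratic form $q(g)=\ang{g,g}$. So we can de-equivariantize $\cN$ by any subgroup on which $q$ is trivial.

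The form $q$ descends to $\bar K=K/K[2]=L/nL$. The element $\pi=(1+\sqrt{n^2+1})/2$ lies in $L$, has trace $1$, and satisfies $\pi^2-\pi=n^2/4\equiv0\pmod n$. Thus
\[
\bar K=\pi\bar K\oplus(1-\pi)\bar K ,
\]
and both summands are cyclic of order $n$. Since $d=2\pi-1+n$, we have $q(g)=e^{-2\pi i\,\omega(\pi g,g)/n}$, where the first $\pi$ is the usual constant. This is the hyperbolic form for the splitting. The group $I$ contains $K[2]$, because $n=(d+1)\frac{d-1}{2d}$, and its image in $\bar K$ is $2\pi\bar K$. Let $\tilde I\supset I$ be the preimage of $\pi\bar K$, which has order $4n$. Let $\cC_L$ be the de-equivariantization of $\cN$ by $\tilde I$.

\begin{theorem}\label{exist}
The category $\cC_L$ is a generalized Asaeda-Haagerup category of order $n$. The dual action identifies the character group of $\tilde I$ with $\Aut_0(\cC_L)$.
\end{theorem}
\begin{proof}
We first make $\bigoplus_{h\in I}\alpha_h\oplus\sigma$ into a coalgebra. Put
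\[
S=\sum_{h\in I}S_h,\qquad T=\sum_{h\in I}T_h,\qquad x=-\delta^{1/2}\frac{d-1}{2n}.
\]
For $g,h\in I$, the components of the comultiplication are
\[
\alpha_{g+h}\xrightarrow{1}\alpha_g\alpha_h,\quad\alpha_g\xrightarrow{xS_g}\sigma^2,\quad\sigma\xrightarrow{1}\alpha_h\sigma,\quad\sigma\xrightarrow{U_h}\sigma\alpha_h,\quad\sigma\xrightarrow{T}\sigma^2 .
\]
The function $\ang\cdot$ is trivial on $I$, and $I$ is its own annihilator. So the formulas above and \eqref{sigmaU} give, for $g,h\in I$,
\begin{gather*}
\alpha_g(U_h)=U_h,\qquad\alpha_h(T)=U_hT=T,\qquad U_hS_g=S_g,\\
\sigma(U_h)S_{g+h}=S_g,\qquad\sigma(U_h)T=TU_h,\qquad\sigma(T)S_g=TS_g .
\end{gather*}
These imply every component of coassociativity except the one from $\sigma$ to $\sigma^3$, which is
\begin{equation}\label{coass}
TT+xS=\sigma(T)T+x\sum_{h\in I}\sigma(S_h)U_h .
\end{equation}
Put $\Xi=\sum_{h\in K,\,k\in I}\ang hT_{h+k}T_{-h}$. By Lemma \ref{values}(a),
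\[
\sigma(T)T=TT+2n\delta^{-1/2}S+\tfrac{d-1}{2n}\,\Xi,\qquad\sum_{h\in I}\sigma(S_h)U_h=-dS+\delta^{-1/2}\Xi .
\]
The terms in $\Xi$ cancel by the choice of $x$, and $x(1+d)=-\delta^{1/2}d=2n\delta^{-1/2}$. This proves \eqref{coass}.

Let $\cN_I$ be the de-equivariantization by $I$. Its invertible objects form the group $K/I\cong\widehat I$. Its other simple objects $\rho_\chi$, for $\chi\in\widehat I$, are the $I$-module structures on $\sigma$, and they have dimension $d$. Left multiplication by $\alpha_g$ multiplies $\chi$ by $\ang{g,\cdot}$, because of the half-braiding. Right multiplication divides it by $\ang{g,\cdot}$, because $\alpha_h(U_g)=\ang{g,h}^{-1}U_g$. So $K/I$ acts simply transitively on the $\rho_\chi$, and $g\rho_\chi=\rho_\chi g^{-1}$.

The two coactions of $I$ on our coalgebra differ by the half-braiding, so it is a coalgebra in $\cN_I$. Its dual is an algebra $1+\rho$, where $\rho$ is one of the $\rho_\chi$, and the component $\rho^2\to1$ is nonzero. This is a connected Frobenius algebra of nonzero dimension, so it is separable \cite[Corollary 3.10]{FRS}. The dual action of $\widehat I$ fixes the invertible objects and permutes the $\rho_\chi$ transitively. It fixes $\rho^2$, since $(g\rho)^2=\rho^2$. Counting dimensions gives $\rho^2=1+\sum_\chi\rho_\chi$.

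The category $\cC_L$ is the further de-equivariantization of $\cN_I$ by $\tilde I/I$, which has order $2$ and acts freely on simple objects. This gives (A1) and (A3), with $G=K/\tilde I$. The isotropic subgroup $(1-\pi)\bar K$ spans a subcategory with trivial associator in the de-equivariantization by $K[2]$, and it maps isomorphically onto $G$. This gives (A2).

Each $\chi$ determines a simple object $\xi$ of $\cC_L$, the image of $\rho_\chi$, together with a line in $\Hom(\xi,\xi^2)$, the image of $\Hom(\rho_\chi,\rho_\chi^2)$. The two $\chi$ which give the same $\xi$ give complementary lines, so these $2n$ pairs are distinct. The character group $A$ of $\tilde I$ fixes the invertible objects and permutes the pairs simply transitively through its quotient $\widehat I$. The inner automorphisms permute them through $2\widehat I$, which has index $4$. This gives (A4).

Finally, the nontrivial character of $\tilde I/I$ acts with opposite signs on the two lines. So $A$ embeds in $\Aut_0(\cC_L)$. Both groups have order $4n$, by Lemma \ref{center} and Theorem \ref{out}(a).
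\end{proof}

\subsection{Their Brauer-Picard groups}

\begin{proof}[Proof of Theorem \ref{examples}]
By Theorems \ref{main} and \ref{exist}, the number $r$ for $\cC_L$ is the order of the image of $\Aut(\cC_L)$ in $\Aut(G)=(\Z/n\Z)^\times$.

First let $\tau=(d-1)/2$ and $L=\Z[\tau]$. Suppose that $\theta\in\Aut(\cC_L)$ acts on $G$ by $u$, where $0<u<n$. It normalizes $\Aut_0(\cC_L)$, whose action on $\cC_L$ is canonical. So $\theta$ lifts to the equivariantization by this group, which is $\cN$. The lift induces an automorphism $\vartheta$ of $K$ which preserves $\tilde I$ and acts by $u$ on $K/\tilde I$. It also preserves $E$, and hence $q$ by \eqref{fourier}.

An isometry of the hyperbolic form on $\bar K$ which preserves $\pi\bar K$ also preserves $(1-\pi)\bar K$. So $\vartheta$ acts by $u$ on $(1-\pi)\bar K$, and trivially on $\bar K[2]$. Since $\tau=(\pi-1)+n/2$ and $u$ is odd, we get $\vartheta(\tau)=u\tau$ in $\bar K$. Hence $\vartheta(2\tau)=2u\tau$ in $K$. By Lemma \ref{values}(c), multiplication by $u$ preserves the subset $\{1,\dots,\frac n2-1\}$ of $\Z/n\Z$. In particular $u<n/2$. If $u>1$, the least $j$ with $uj\geq n/2$ satisfies $j<n/2$ and $uj<n$, which is a contradiction. So $u=1$, and $r=1$.

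Now let $L$ be the maximal order. Multiplication by $\eps^2$ preserves $E$ by Lemma \ref{values}(b), and so it preserves $\ang\cdot$ by \eqref{fourier}. Relabeling the generators by it therefore gives an autoequivalence of $\cN$. This is compatible with the half-braidings and preserves $\tilde I$, so it descends to $\cC_L$, where it acts on $G\cong(1-\pi)\bar K$ as $\eps^2$. The order $j$ of this action divides $J$, since $d^2\equiv1\pmod n$. The isometry $\eps^{2j}$ is trivial on $(1-\pi)\bar K$, and hence on all of $\bar K$. So $n$ divides $v_j=\eps^{-j}(\eps^{2j}-1)$, and $j=J$ by \eqref{growth}. Thus $J$ divides $r$.

The last statement of the theorem follows from this and Theorem \ref{main}(a).
\end{proof}

\end{document}
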